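# GENEALOGIES UNDER WEAK SELECTION AND THE POSITIVE RATES PROBLEM FOR ONE-DIMENSIONAL STEPPING STONE MODELS

Claude

*Autonomous unpublished manuscript*

Take a stepping stone model on $\mathbb Z$ with colonies of size $M$ and any finite number of alleles. Add frequency dependent selection at rate $s$, by an arbitrary local rule that favors no particular allele. We show that if $sM^2$ is below a constant, then the model still has a genealogy: at any time in the past most individuals owe their type to a single ancestor, and the ancestry of a sample converges to coalescing Brownian motions. We deduce that the model is ergodic however small the mutation rate, and that Malécot's formula holds with modified constants. In particular, the positive rates conjecture is true for all type-symmetric finite-range spin systems in a neighborhood of the voter model. No attractiveness, reversibility or algebraic duality is assumed.

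**1. Introduction.** Durrett and Restrepo [8] studied the genealogy of two individuals sampled from a linear habitat with colonies of size $M$. They found that, at a fixed migration rate, the colony size is felt up to distances of order $M$ and times of order $M^2$. On this scale lineages are Brownian motions whose coalescence is governed by local time. Their analysis rests on neutrality. Under frequency dependent selection the type of an offspring depends on several individuals, so the set of potential ancestors grows. It is then unclear whether there is a genealogy at all, or even whether mutation leads to a unique equilibrium. We will answer both questions for weak selection that treats the alleles alike.

At each $x\in\mathbb Z$ there are $M\ge1$ individuals, with types in a finite set $\Sigma$, $|\Sigma|\ge2$. The dispersal distribution $q$ has finite support, which generates $\mathbb Z$. It need not be symmetric. Put $\sigma_q^2=\sum z^2q(z)$.

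Call a rule $g:\Sigma^k\to\Sigma$ *fair* if it has the following property. Split the arguments into two groups, one of which may be empty, and give the value $\alpha$ to the first group and $\beta$ to the second. Then the resulting function of $(\alpha,\beta)$ is identically $\alpha$ or identically $\beta$. Every rule that returns one of its arguments and commutes with permutations of $\Sigma$ is fair. For example, "$g(\alpha,\beta,\gamma)=\beta$ if $\beta\ne\gamma$, and $\alpha$ otherwise" describes heterozygote advantage. Replacing $\ne$ by $=$ gives selection against heterozygotes.

Each individual $u$, in colony $x$ say, is subject to three kinds of events.

1. *Copying*, at rate 1. It takes the type of a uniformly chosen member of colony $x+z$, where $z$ has law $q$.
2. *Selection*, at rate $s$. A list $u_1,\dots,u_k$ of individuals within $r$ colonies of $x$ is drawn, together with a fair rule $g$. The new type of $u$ is $g$ applied to their types.
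3. *Mutation*, at rate $\mu$. This is the same, except that $g$ is now any rule for which $g(\alpha,\dots,\alpha)$ does not depend on $\alpha$.

The lists may contain $u$ and may have repetitions. The joint law of list and rule does not depend on the configuration, and is invariant under translations and under relabeling within colonies. Otherwise it is arbitrary. Mutation is *parent independent* if its rules are constant functions. Throughout, $\varepsilon_0$, $c$ and $C$ are positive constants that depend only on $q$, $k$ and $r$.

A system is *ergodic* if it converges to the same stationary distribution from every initial state. The positive rates conjecture (see Liggett [14]) asserts that translation invariant finite-range systems on $\mathbb Z$ with strictly positive rates are ergodic. Gács [9] constructed a counterexample with many states per site, so some structure is needed. Gray [10] proved

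THEOREM 1. *A translation invariant spin system on $\mathbb Z$ with strictly positive rates is ergodic if it is attractive and nearest neighbor.*

Ergodicity is also known for reversible systems (Holley and Stroock [12]) and for noisy additive or cancellative systems (Griffeath [11]). Our model in general has none of these properties. Perturbation arguments, such as those in Chapter I of [14] or in Crawford and De Roeck [7], need the perturbation to be small in relation to the noise. For us this would mean that $s$ must vanish with $\mu$. We want to fix $s$ and let $\mu$ be arbitrarily small.

We begin with the genealogy. Given the events in $[-t,0]$, the type of $u$ at time 0 is a function $F_t^u$ of the configuration at time $-t$. Let $A_t(u)$ be the set of individuals on which $F^u_t$ actually depends. We call them the *ancestors* of $u$, and identify them with their colonies when speaking of positions. Define the coalescence time
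$$t_0(u,u')=\inf\{t:F_t^u=F_t^{u'}\}.$$
When $s=\mu=0$ these are the usual notions.

To see what to expect, note that a fair rule reduces to copying as soon as its $k$ inputs have coalesced into two groups. Three neutral lineages avoid coalescence for a time $t\gg M^2$ with probability of order $(M^2/t)^{3/2}$. This is integrable, so a selection event should complicate the ancestry for a mean time of order $M^2$. If $sM^2$ is small, these complications should not accumulate.

THEOREM 2. *Let $\mu=0$ and $s\le\varepsilon_0/M^2$.*

(a) *For all $t$, $P(|A_t(u)|=1)\ge1-CsM^2$.*

(b) *There are $v\in\mathbb R$ and $\sigma>0$, with $|\sigma^2/\sigma_q^2-1|\le CsM^2$, for which the following holds. Sample $u_1^L,\dots,u_j^L$ from colonies $x_i^L$, where $x_i^L/L\to x_i$. Then*
$$\big((A_{L^2t}(u_i^L)-vL^2t)/L\big)_{i\le j}\Rightarrow(\{X_i(t)\})_{i\le j},$$
*where the $X_i$ are coalescing Brownian motions with variance $\sigma^2t$ started from the $x_i$. The convergence is locally uniform in $t$ for the Hausdorff distance. It holds jointly with that of $t_0(u_i^L,u_{i'}^L)/L^2$ to the meeting time of $X_i$ and $X_{i'}$.*

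On the event in (a), the type of $u$ is a copy of the type of one ancestor, and this ancestor is the same for every initial configuration. A mutation on its line erases the past, which leads to our main result.

THEOREM 3. *If $s\le\varepsilon_0/M^2$ and $0<\mu\le\varepsilon_0/M^2$, then the model is ergodic. From any initial state, the law of the types of $n$ given individuals at time $t$ is within $2n\cdot2^{-\mu t/8}$ of equilibrium in total variation. For parent independent mutation this holds for every $\mu>0$.*

The case $M=1$, $\Sigma=\{0,1\}$ can be stated in terms of flip rates alone. Let $c_0(x,\eta)=\sum_zq(z)1\{\eta(x+z)\ne\eta(x)\}$ be the rates of the voter model, and let $r$ be at least the range of $q$.

THEOREM 4. *There is an $\varepsilon_1(q,r)>0$ with the following property. Let $c(x,\eta)$ be translation invariant flip rates of range $r$ with*
$$c(x,\eta)=c(x,1-\eta),\qquad |c(x,\eta)-c_0(x,\eta)|\le\varepsilon_1 .$$
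*If the flip rate in the constant configurations is positive, then the spin system is ergodic.*

Thus in this neighborhood a type-symmetric system is ergodic exactly when the constant states are not traps. The heat bath dynamics of the Ising chain approaches the voter model at low temperature. So a small type-symmetric perturbation of it, however irreversible, cannot produce spontaneous magnetization, and the allowed size of the perturbation does not shrink with the temperature.

Our last result describes the equilibrium. It extends the formula of Malécot [16] for isolation by distance.

THEOREM 5. *Fix $s\le\varepsilon_0/M^2$, and let mutation be parent independent with new types drawn from a fixed law $\pi$. There is a $\kappa>0$, with $|\kappa-1|\le CsM^2$, for which the following holds. Sample in equilibrium from colonies $x_i^\mu$, $i\le j$, where $\sqrt\mu\,x_i^\mu\to x_i$ as $\mu\to0$. The types converge in law to those obtained by placing mutations at rate $\kappa$ on the Brownian genealogy of Theorem 2. In particular, two sampled individuals have types $\alpha$ and $\beta$ with limiting probability*
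$$\phi\,\pi(\alpha)1\{\alpha=\beta\}+(1-\phi)\pi(\alpha)\pi(\beta),\qquad \phi=\exp\big(-\sqrt{2\kappa}\,|x_1-x_2|/\sigma\big).$$

On this scale, then, weak balancing or disruptive selection cannot be told apart from neutrality with different dispersal and mutation rates. Some bound on $s$ is needed in Theorem 2, since strong balancing selection produces coexistence (Neuhauser and Pacala [17]). We do not treat strong selection or directional selection.

Several of our ideas have precedents. Cox, Durrett and Perkins [6] compute types along a branching and coalescing dual for voter model perturbations in $d\ge3$. Following only the variables that matter is the idea behind the information percolation of Lubetzky and Sly [15]. When the rules are sums modulo 2, $A_t$ is a parity preserving branching and annihilating walk. Cardy and Täuber [4] predicted that weak branching is irrelevant for such walks in one dimension. Theorem 2(a) is the analogue for general rules of what Sturm and Swart [18] call stability, which Swart [19] relates to the interface tightness of Cox and Durrett [5]. Our passage time estimates follow Lamperti [13] and Aspandiiarov, Iasnogorodski and Menshikov [1].

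In Section 2 we construct lineages that move by independent steps, and prove Theorem 2 from a moment bound for one step, Proposition 1. Theorems 3 and 4 are derived in Section 3, and Theorem 5 in Section 4. The difficulty in Proposition 1 is that the length of a step is determined by other lineages, whose steps have the law we are trying to bound. In Section 5 we break this circle by induction. The input is Proposition 2, an estimate for three lineages that survives small heavy-tailed perturbations. It is proved in Section 6.

**2. Proof of Theorem 2.** Let $K$ be the constant of Lemma 3 below, and put $\ell=KM$. From now on the unit of length is $\ell$ colonies and the unit of time is $\ell^2/\sigma_q^2$. The selection and mutation rates become
$$\varepsilon=s\ell^2/\sigma_q^2,\qquad\lambda=\mu\ell^2/\sigma_q^2 .$$
We may assume that $\varepsilon\le1$ is as small as we please. Time measured backward is called *depth*, and $\mathcal F_t$ is generated by the events of depth at most $t$. The construction in this section ignores mutations.

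The *neutral path* from individual $u$ at depth $n$ follows the copying events. It is a random walk with variance 1 and some mean $m$ per unit time. Call $(u,n)$ *plain* if this path meets no selection event during $[n,n+1]$. This has probability $e^{-\varepsilon}$, independently of the copying events.

Let $B(u,n)$ be the set of space-time points reached during $[n,n+1]$ if we also branch, at each selection event, into the listed individuals. Those reached at depth $n+1$ are the *parents* of $(u,n)$. A composition of fair rules is fair, so the type of $(u,n)$ is a fair function of the types of its parents.

Let $N_0$ be the largest number of individuals in $B(u,0)$ at any one depth. Let $H_0$ be the maximum of $|y-x-mt|$ over its points $(y,t)$, where $x$ is the position of $u$. Write $E^*$ for expectation given that $(u,0)$ is not plain. Given the time of the first selection event, $B(u,0)$ is contained in a branching random walk whose later branching rate is at most 1. Hence, uniformly in $M$ and $\varepsilon$,
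$$E^*(N_0+H_0)^j\le C_j\qquad\text{for all }j.\tag{1}$$

A *lineage* is a sequence of *steps*, each starting where the previous one ends. It is *simple* at the integer depths at which a step begins, and it is then located at one individual. Two lineages have *merged* once they are simple at the same depth and at the same individual. They agree from then on. The step from $(u,n)$ and its *region* are defined as follows.

- If $(u,n)$ is plain, the step has duration 1 and ends at the unique parent. Its region is $B(u,n)$.
- Otherwise, start a lineage from each parent at depth $n+1$, and call these the *branches*. Let $S\ge n+1$ be the first depth by which they have merged into at most two classes. By fairness, the type of $(u,n)$ is copied from one particular class. The step ends at the first depth $\ge S$ at which that class is simple, at its location. The region consists of $B(u,n)$ and the regions of the branches up to that depth.

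The definition is not circular. Up to a given depth, it refers only to lineages that start deeper.

Let $D(t)$ be the set of individuals at depth $t$ in the region of the step in progress, and let $N(t)=|D(t)|$. By induction, the lineage from $(u,0)$ is determined by the events in its region, and
$$A_t(u)\subset D(t),\qquad F_n^u(\eta)=\eta(u')\ \text{ if the lineage is simple at }(u',n).\tag{2}$$
Also $A_t(u)\ne\emptyset$, since $F^u_t$ returns $\alpha$ on the configuration identically equal to $\alpha$.

Let $\tau$ and $Y$ be the duration and displacement of the step from $(u,0)$. Given $v$, put $Z=Y-v\tau$, and let $H\ge|Z|$ be the maximum of $|y-x-vt|$ over the region of the step. Throughout, $p=5/4$.

PROPOSITION 1. *If $\varepsilon$ is small, the following hold.*

(i) *$\tau<\infty$ a.s., and there is a $v$ with $|v-m|\le C\varepsilon$, $EZ=0$ and*
$$E^*\Big[\tau^p+H^{2p}+\int_0^\tau N(t)^2\,dt\Big]\le C.$$

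(ii) *Start two lineages at distance $z$. The first positive depth $\rho$ at which both are simple has $E\rho^p\le2$, and*
$$P(\text{they have not merged by depth }n)\le C\big((1+z)/\sqrt n\big)^{5/6}.$$

The steps of a lineage are i.i.d. up to translation and relabeling. Each ends at a stopping time and is independent of the events before its start. If $S$ is a stopping time, the number of steps begun before $S$ is a stopping time for the sequence of steps, and is at most $\lceil S\rceil$. Since $N=1$ during plain steps, Wald's identity gives
$$E\int_0^S(N(t)^2-1)\,dt\le C\varepsilon E\lceil S\rceil.\tag{3}$$

PROOF OF THEOREM 2. If $t$ lies in a plain step, then $|A_t(u)|=1$. Summing over the depth at which the step in progress began, we see that this fails with probability at most $\varepsilon\sum_{j\ge0}P^*(\tau>j)\le C\varepsilon$. This proves (a).

For (b), let $\bar X(t)$ be the initial position plus the sum of the variables $Z$ over the steps completed by depth $t$. By Donsker's theorem and the law of large numbers, $\bar X(L^2\cdot)/L$ converges to Brownian motion with variance $EZ^2/E\tau=1+O(\varepsilon)$ per unit time.

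Fix $T$. Since $EH^{5/2}<\infty$, there are $\theta_L\to0$ such that, with probability tending to 1, all steps begun by depth $TL^2$ have $H\le\theta_LL$. Then $D(t)$ stays within $\theta_LL$ of $\bar X(t)+vt$. This proves the result for one individual.

Next consider two lineages, and suppose that $|\bar X-\bar X'|$ first falls below a given threshold $o(L)$ at a depth $S\le TL^2$. The bound on $\rho$ shows that they are both simple at a stopping time $S+o_P(L^2)$. By tightness with continuous limits, their distance at that time is $o_P(L)$. Proposition 1(ii) then shows that
$$\text{they merge by depth }S+o_P(L^2).\tag{4}$$

Now add the lineages one at a time. Given the first $i$, the events outside their regions are still Poisson. So lineage $i+1$ agrees with an independent lineage until its region meets one of theirs. With probability tending to 1, this does not happen before $\bar X_{i+1}$ comes within $3\theta_LL$ of one of $\bar X_1,\dots,\bar X_i$. Independent Brownian motions cross immediately after they meet, so this depth, divided by $L^2$, converges to the first meeting time of the limits. By (4), lineage $i+1$ then merges with the one it has approached. This is the usual construction of coalescing Brownian motions.

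Finally, by (2), $t_0$ lies between the first depth at which the two regions meet and the depth at which the lineages merge. By (4), both converge after rescaling to the Brownian meeting time. $\square$

**3. Proofs of Theorems 3 and 4.** In this section $A_t(u)$ is computed with the mutations included, so it may be empty. Lineages and regions are still built without them. A mutation outside the region of a lineage does not affect (2).

PROOF OF THEOREM 3. Let $f(t)=E|A_t(u)|$, which is locally bounded. An ancestor at depth $t+t'$ is an ancestor of an ancestor at depth $t$, so
$$f(t+t')\le f(t)f(t').\tag{5}$$

Suppose first that $\lambda\le1$. We will define a stopping time $\zeta$ and a set $\Xi$ of individuals whose types at depth $\zeta$ determine the type of $u$. Let $h$ be the depth of the first mutation in the region of the lineage from $(u,0)$. Such mutations arrive at rate $\lambda N(t)$, so
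$$Eh\le E\int_0^hN(t)\,dt=1/\lambda.$$

*Case 1: $N(h)\ge2$.* Put $\zeta=h$. Let $\Xi$ be $D(h)$ with the mutated individual replaced by its list. For $N\ge2$ we have $N(N-1+k)\le2k(N^2-1)$. By (3), this case contributes to $E|\Xi|$ at most
$$2k\lambda E\int_0^h(N(t)^2-1)\,dt\le C\varepsilon(1+\lambda)\le1/4 .$$

*Case 2: $N(h)=1$.* Start new lineages at depth $h$ from the $k$ individuals in the list of the mutation. Counting depth from $h$, let $S$ be the time at which they have all merged. Let $h'$ be the time of the first mutation in the union of their regions, and let $N'(t)$ be the size of this union at time $t$.

If $S<h'$, the listed individuals all have the same type, so the mutation returns a constant. Put $\zeta=h+S$ and $\Xi=\emptyset$. Otherwise put $\zeta=h+h'$, and let $\Xi$ be the union at that depth, with the newly mutated individual replaced by its list. Since $N'^2\le k\sum_iN_i^2$, it follows from (3) that this case contributes at most
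$$k\lambda E\int_0^{S\wedge h'}N'(t)^2\,dt\le C\lambda E\lceil S\wedge h'\rceil\le C\big(\lambda+E(1-e^{-\lambda S})\big).$$
The last step uses $N'\ge1$ and the independence of mutations from lineages. By Proposition 1(ii), the right-hand side is at most $1/4$ when $\lambda$ is below a constant. For parent independent mutation no such restriction is needed, since we can take $\zeta=h$ and $\Xi=\emptyset$.

Thus $E|\Xi|\le1/2$. Also $E\int_0^\zeta|A_t(u)|\,dt\le2/\lambda$, since each of the two phases ends no later than its first mutation. Beyond $\zeta$, every ancestor of $u$ is an ancestor of a member of $\Xi$. The strong Markov property gives
$$\int_0^Tf(t)\,dt\le\frac2\lambda+\frac12\int_0^Tf(t)\,dt .$$
So $\int_0^\infty f\le4/\lambda$, and $f(t_1)\le1/2$ for some $t_1\in(0,8/\lambda]$. The event $\{A_t(u)=\emptyset\}$ increases with $t$. Hence (5) implies
$$P(A_t(u)\ne\emptyset)\le2\cdot2^{-\lambda t/8}.\tag{6}$$
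For parent independent mutation with $\lambda>1$, comparison with a branching process gives $f(t)\le e^{((k-1)\varepsilon-\lambda)t}\le e^{-\lambda t/2}$, and (6) holds again.

By (6), each $F_t^u$ is eventually a constant function. These constants form a configuration whose law is stationary. A process started in any state at depth $t$ agrees with it at every $u$ with $A_t(u)=\emptyset$. Returning to the original time unit completes the proof. $\square$

PROOF OF THEOREM 4. Let $q_*$ be the smallest positive value of $q$, and put $\theta=\varepsilon_1/q_*$. Every positive value of $c_0$ lies in $[q_*,1]$. Therefore $c'=c-(1-\theta)c_0$ lies between 0 and $s'=\varepsilon_1+\theta$. Let $\gamma\in(0,\varepsilon_1]$ be the flip rate in the constant configurations.

We construct the spin system from three kinds of events at each site $x$, using $[x-r,x+r]$ as the list.

1. At rate $1-\theta$, copy according to $q$.
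2. At rate $s'$, draw $U$ uniform on $[0,1]$. Flip $x$ if $\eta$ is not constant on the list and $s'U<c'(x,\eta)$.
3. At rate $2\gamma$, toss a fair coin. Give $x$ its value if $\eta$ is constant on the list.

The total flip rate is $c$. The rules in item 2 preserve constant inputs and commute with the exchange of types, so they are fair. The rules in item 3 are mutation rules. After dividing all rates by $1-\theta$, Theorem 3 applies if $\varepsilon_1$ is small. $\square$

**4. Proof of Theorem 5.** Here $F_t^u$ is again computed without mutations, and $\eta_{-t}$ is the stationary process with mutations, at depth $t$. Call a point $(u',t)$ of the region of a lineage *decisive* if $F_t^u$ returns $\alpha$ when $u'$ has type $\alpha$ and all others have type $\beta\ne\alpha$. By fairness this does not depend on $\alpha$ and $\beta$. By (2), it depends only on the step in progress.

Let $\Gamma$ be the total length of the decisive part of the region of one step, and put $\kappa=E\Gamma/E\tau$. Plain steps have $\Gamma=1$, and $\Gamma\le\int_0^\tau N$ always. So $\kappa=1+O(\varepsilon)$.

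Call a mutation in the region at depth $t$ *bad* if the configuration just before it, in forward time, is not constant on $D(t)$. Let $\psi_\lambda(D)$ be the equilibrium probability that the types in a finite set $D$ are not all equal. The lineages from $D$ merge at a finite depth, so $\psi_\lambda(D)\to0$ as $\lambda\to0$. The configuration at depth $t$ is independent of the events of smaller depth. Hence the expected number of bad mutations up to depth $T/\lambda$ is
$$\lambda E\int_0^{T/\lambda}N(t)\psi_\lambda(D(t))\,dt\le(T+\lambda)E\int_0^\tau N(t)\psi_\lambda(D(t))\,dt .$$
This tends to 0 by dominated convergence.

The quantity $F_t^u(\eta_{-t})$ equals the type of $u$ at $t=0$. It can change only at mutations in the region. At a mutation that is neither bad nor decisive it does not change. On reaching one that is decisive and not bad, it equals the mutant type. So, with probability tending to 1, the type of $u$ is that of the first decisive mutation, provided there is one by depth $T/\lambda$.

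By the law of large numbers, the decisive length up to depth $t/\lambda$ is $(\kappa t+o(1))/\lambda$, uniformly for $t\le T$. By Section 2 with $L=\lambda^{-1/2}$, the regions of two sampled lineages are disjoint until $o_P(1/\lambda)$ before they merge. Afterward they have the same decisive points. The decisive mutations therefore converge, jointly with the lineages, to a rate $\kappa$ Poisson process on the Brownian genealogy. Letting $T\to\infty$ proves the first assertion.

For two individuals, $\phi$ is the probability that no mutation occurs before the meeting time. It is the Laplace transform at $2\kappa$ of the hitting time of 0 by a Brownian motion with variance $2\sigma^2t$, which gives the stated formula. $\square$

**5. Proof of Proposition 1.** We will need lineages whose long steps have been cut short, so we allow more general steps. A *step system* assigns to each $(u,n)$ an integer stopping time $n+\tau>n$ and an endpoint known at that time. We require the following.

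- The step uses only randomness of depth greater than $n$, which may include auxiliary variables.
- If $(u,n)$ is plain, the step is as in Section 2.
- The law of $(\tau,Y)$, given that $(u,n)$ is not plain, does not depend on $(u,n)$.
- $Z=Y-v\tau$ has mean 0, for a specified $v$.

Lineages, simple depths and merging are defined as before. Put
$$\delta=E\big[\tau^p+|Z|^{2p};\text{ not plain}\big].$$

PROPOSITION 2. *There is a $\delta_0>0$ such that every step system with $\delta\le\delta_0$ satisfies Proposition 1(ii). Moreover, if three lineages start in an interval of length $z$, then the first depth $S$ at which two of them have merged satisfies*
$$ES^p\le C(1+z)^{2p}.$$

This is proved in Section 6. We also use Burkholder's [3] martingale forms of Rosenthal's inequalities. For nonnegative adapted $\xi_i$ and for martingale differences $Z_i$, with $E_{i-1}$ denoting conditional expectation given the past, these are
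$$E\Big(\sum\xi_i\Big)^p\le CE\Big(\sum E_{i-1}\xi_i\Big)^p+C\sum E\xi_i^p,\tag{7}$$
$$E\max_j\Big|\sum_{i\le j}Z_i\Big|^{2p}\le CE\Big(\sum E_{i-1}Z_i^2\Big)^p+C\sum E|Z_i|^{2p}.\tag{8}$$

LEMMA 1. *Suppose $\delta\le1$. Then $\varepsilon\le2\delta$ and $|v-m|\le3\delta$. If $\nu$ is the number of steps of a lineage begun before a stopping time, then*
$$E\Big(\sum_{i\le\nu}\tau_i1\{\text{step }i\text{ is not plain}\}\Big)^p\le C\delta E\nu^p,\tag{9}$$
$$E\Big(\sum_{i\le\nu}\tau_i\Big)^p+E\max_{j\le\nu}\Big|\sum_{i\le j}Z_i\Big|^{2p}\le CE\nu^p.\tag{10}$$

PROOF. We have $\delta\ge1-e^{-\varepsilon}\ge\varepsilon/2$. Since $EZ=0$,
$$e^{-\varepsilon}|v-m|=|E[Z;\text{ not plain}]|\le\delta.$$
It follows that $E\tau^p+E|Z|^{2p}\le C$. The event $\{\nu\ge i\}$ is known when step $i$ begins. Now apply (7) and (8) in the filtration of the successive simple depths, and use $\nu\le\nu^p$. $\square$

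PROOF OF PROPOSITION 1. Let $(\tau,Y)$ refer to the true step of Section 2, where for the moment $\tau=\infty$ is possible. For an integer $T\ge0$, say that a step is *kept* if it is plain or has $\tau\le T$. Define $v_T$ by
$$E[Y-v_T\tau;\text{ kept}]=0 .$$
Replace each step that is not kept by one of duration $T+1$ and displacement $v_T(T+1)$. Its endpoint is rounded to an adjacent colony with an error of mean 0, and is given a uniform label. The variables used for this are attached to the starting point $(u,n)$.

This is a step system, which we call the *$T$-truncated* one. Let $Q_T$ be its value of $E^*[\tau^p+|Z|^{2p}]$. Its $\delta$ is at most $\varepsilon Q_T$, and $Q_0\le2$. We claim that there is a $C_1\ge1$ such that, for small $\varepsilon$ and every $T$,
$$\varepsilon Q_T\le\delta_0\quad\text{implies}\quad Q_{T+1}\le4C_1.\tag{11}$$

Suppose that $(u,0)$ is not plain. Carry out the definition of its step using $T$-truncated branches, and call the result $(\tilde\tau,\tilde Y)$. The branches start at depth 1, so none of their replaced steps ends before depth $T+2$. Hence $(\tilde\tau,\tilde Y)=(\tau,Y)$ if either duration is at most $T+1$.

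The branches form at most two classes as soon as every triple of them contains a merged pair. By Proposition 2, the depth $S$ at which this happens satisfies
$$E[S^p\mid\mathcal F_1]\le CN_0^3(1+H_0)^{2p}.$$
The step ends when one of the branches completes the steps it began before $S$. Applying (10) to each branch and summing gives
$$E\big[\tilde\tau^p+|\tilde Y-v_T\tilde\tau|^{2p}\mid\mathcal F_1\big]\le CN_0^4(1+H_0)^{2p}.\tag{12}$$
By (1), the $E^*$-expectation of this is at most a constant $C_1\ge1$, which does not depend on $T$ or $\varepsilon$.

We must still replace $v_T$ by $v_{T+1}$. For $t\ge1$ we have $|z|\le(t^p+|z|^{2p})t^{-1/2}$, as one sees by comparing $|z|$ with $\sqrt t$. Subtracting the equations that define the two velocities,
$$e^{-\varepsilon}|v_{T+1}-v_T|\le\varepsilon E^*\big[|Y-v_T\tau|;\tau=T+1\big]\le\varepsilon C_1(T+1)^{-1/2}.$$
So if $3\varepsilon C_1\le1$, then on $\{\tau\le T+1\}$ we have $|Y-v_{T+1}\tau|\le|Y-v_T\tau|+\sqrt\tau$. On the complement, the $(T+1)$-truncated step has duration $T+2\le\tilde\tau$ and $|Z|\le1$. In both cases its value of $\tau^p+|Z|^{2p}$ is at most $4(\tilde\tau^p+|\tilde Y-v_T\tilde\tau|^{2p})$. This proves (11).

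If $4C_1\varepsilon\le\delta_0$, induction gives $Q_T\le4C_1$ for all $T$. In particular $\tau<\infty$ a.s. By Lemma 1, a subsequence of $v_T$ converges to some $v$ with $|v-m|\le C\varepsilon$. Along it, the truncated variables $Z$ converge a.s. to $Y-v\tau$ and are bounded in $L^{2p}$. So $EZ=0$, and by Fatou's lemma the true steps form a step system with $\delta\le\delta_0$. Proposition 2 now gives (ii). The derivation of (12) also applies to the true step, and gives
$$E[\tau^p\mid\mathcal F_1]\le CN_0^4(1+H_0)^{2p}.\tag{13}$$

It remains to bound the region. Let $J_n=E^*\int_0^{\tau\wedge n}N(t)^2dt$, which is finite by comparison with a branching process. For $t\ge1$ we have $N(t)^2\le N_0\sum_iN_i(t)^2$, where the sum is over the branches. Each branch begins at most $\tau$ steps before $\tau$. Wald's identity, (13) and (1) give
$$J_n\le E^*N_0^2+(1+\varepsilon J_n)E^*[N_0^2\tau]\le C+C\varepsilon J_n .$$

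Similarly, let $J_n'<\infty$ be the value of $E^*H^{2p}$ when only depths up to $n$ are counted. Beyond depth 1, the deviation of a point in the region is at most the sum of $H_0+|v-m|$, the absolute value of a partial sum of the variables $Z$ of some branch, and the variable $H$ of the next step of that branch. We use (10) for the second term. For the third, we bound the maximum of $H^{2p}$ by its sum over the steps. This gives
$$J_n'\le C+CE^*[N_0\tau^p]+C(1+\varepsilon J_n')E^*[N_0\tau]\le C+C\varepsilon J_n' .$$
For small $\varepsilon$, both $J_n$ and $J_n'$ are at most $2C$. Letting $n\to\infty$ proves (i). $\square$

**6. Proof of Proposition 2.** Let $j$ be 2 or 3, and start $j$ lineages from positions $x=(x_1,\dots,x_j)$. Let $\rho$ be the first positive depth at which all are simple. Let $x'$ be their positions at that depth, minus $v\rho$. Let $x^0$ be the positions of the neutral paths at depth 1, minus $v$.

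Let $G$ be the event that all $j$ starting points are plain. On $G$ we have $\rho=1$, and the lineages end at the same individuals as the neutral paths. We use the maximum norm on $\mathbb R^j$.

LEMMA 2. *If $\delta$ is small, then $Ex'=x$ and*
$$E\big[\rho^p+|x'-x|^{2p}+|x^0-x|^{2p};G^c\big]\le C\delta .$$

PROOF. On $G^c$, each unit interval of $[0,\rho\wedge n]$ lies in a step that is not plain and that began before $\rho\wedge n$. Applying (9) to each lineage separately,
$$E[(\rho\wedge n)^p;G^c]\le C\delta E(\rho\wedge n)^p\le C\delta\big(1+E[(\rho\wedge n)^p;G^c]\big).$$
No independence between the lineages is used here. For small $\delta$ we can rearrange and let $n\to\infty$, which gives the bound for $\rho$.

Given the copying events, $G^c$ has probability at most $3\varepsilon\le6\delta$. This gives the bound for $x^0$.

Each coordinate of $x'-x$ is a sum $Z_1+\dots+Z_\nu$ with $\nu\le\rho$. It has mean 0 by Wald's identity. Considering separately whether the first step is plain, we get $E[|Z_1|^{2p};G^c]\le C\delta$. Since $\nu-1\le\rho1_{G^c}$, applying (10) from the end of the first step gives $E|Z_2+\dots+Z_\nu|^{2p}\le C\delta$. $\square$

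For three Brownian motions, the product of the differences is harmonic of degree 3. We use a smaller power of it, which leaves room for errors. Let $a=5/6$, so that $3a=2p$, and put
$$W(x)=\prod_{i<i'}(1+|x_i-x_{i'}|)^a,$$
$$d(x)=1+\min_{i<i'}|x_i-x_{i'}|,\qquad R(x)=1+\max_{i<i'}|x_i-x_{i'}|.$$
Let $V=W+b$ if the $j$ individuals are distinct, and $V=0$ otherwise. We write $V(x)$, although $V$ also depends on the labels. Comparing factor by factor,
$$W(y)\le W(x)\big(1+2|y-x|/d(x)\big)^{2p}.\tag{14}$$
If $d(x)\ge2$ and $|y-x|\le d(x)/8$, then the coordinates of $y$ are distinct. The derivatives of $W$ of order $i\le3$ at $y$ are then bounded by $CW(x)/d(x)^i$.

LEMMA 3. *There are $K$, $b$ and $c$, not depending on $M$, such that for distinct individuals*
$$EV(x^0)\le V(x)-cW(x)/d(x)^2 .$$

PROOF. We first note a fact about two neutral paths. Suppose that $K\to\infty$, with $M$ varying arbitrarily, and that their initial distance converges. Then their difference, killed at coalescence, converges to a Brownian motion with variance $2t$ killed at 0.

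Indeed, until coalescence the difference is a symmetric irreducible random walk. It cannot change sign without coming within the range of $q$ of the origin. From there, the number of its jumps onto 0 in any fixed time, divided by $\ell$, converges to a positive multiple of Brownian local time (Borodin [2]). Each such jump causes coalescence with probability $1/M=K/\ell$. This is the regime of [8] in which the local time needed for coalescence vanishes.

We now consider three cases. In the first two it is enough to treat $W$, since the term $b$ cannot increase.

*Case 1: $d\ge D$.* Until a coalescence occurs, the neutral paths agree with independent walks. Their increments have a common mean, variance 1 and bounded centered moments. The function $W$ depends only on differences. Taylor's formula and (14) give
$$E[W(x^0);\text{ distinct}]\le W(x)+\tfrac12\Delta W(x)+CW(x)/d^3 .$$
For $j=2$ we have $\frac12\Delta W/W=-a(1-a)/d^2$. For $j=3$, let $g_1$ and $g_2$ be the two gaps, and put
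$$y_1=\frac1{1+g_1},\qquad y_2=\frac1{1+g_2},\qquad y_3=\frac1{1+g_1+g_2}.$$
With the coordinates in increasing order,
$$\nabla\log W=a(-y_1-y_3,\ y_1-y_2,\ y_2+y_3),\qquad\Delta\log W=-2a\sum y_i^2 .$$
Since $y_1y_3+y_2y_3-y_1y_2=y_1y_2y_3$,
$$\frac{\Delta W}{2W}=-a(1-a)\sum y_i^2+a^2y_1y_2y_3\le-\frac{a(1-a)}{d^2}+\frac1{d^3}.$$
So the desired inequality holds, for every $K$, once $D$ is a large enough constant.

*Case 2: $d<D$ and $R\ge R_0$,* where $R_0\ge D$. Here $j=3$. Consider any sequence with $K\to\infty$ and $R\to\infty$ along which the smallest gap tends to $z\le D$. The two long factors of $W$ change by a ratio tending to 1, and (14) gives uniform integrability. Let $X$ be a Brownian motion with variance $2t$, and let $\Omega$ be the event that it avoids 0 up to time 1. Then
$$\limsup\frac{E[W(x^0);\text{ distinct}]}{W(x)}\le\frac{E_z[(1+X_1)^a;\Omega]}{(1+z)^a}\le P_z(\Omega)^{1-a}\le P_D(\Omega)^{1-a}<1 .$$
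The second step is Hölder's inequality together with $E_z[1+X_1;\Omega]\le1+z$. Hence we can fix $R_0$ so that the desired inequality holds in this case for all large $K$.

*Case 3: $R<R_0$.* Now $EW(x^0)$ is bounded. For all large $K$, the probability of a coalescence by depth 1 is bounded away from 0. Fix such a $K$, and then take $b$ large. $\square$

PROOF OF PROPOSITION 2. Lemma 2 gives $E\rho^p\le2$ for small $\delta$. Our main task is to carry Lemma 3 over from $x^0$ to $x'$. Start from distinct individuals, and put
$$\mathcal R(y)=V(y)-V(x)-\nabla W(x)\cdot(y-x),$$
omitting the gradient term if $d(x)<2$. We claim that
$$|\mathcal R(y)|\le CW(x)d(x)^{-2}\big(1+|y-x|^{2p}\big).\tag{15}$$
If $d<2$, this follows from (14). If $d\ge2$ and $|y-x|\le d/8$, it is Taylor's formula. In the remaining case, (14) bounds each of the three terms by $CW(x)(|y-x|/d)^{2p}$, which suffices since $2p>2$.

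The gradient term has mean 0 at $y=x'$, by Lemma 2. It also has mean 0 at $y=x^0$, because the coordinates of $\nabla W$ sum to 0. On $G$ the two moves agree. Therefore (15) and Lemma 2 give
$$EV(x')-EV(x^0)=E[\mathcal R(x')-\mathcal R(x^0);G^c]\le C\delta\,W(x)/d(x)^2 .$$
If $\delta_0$ is small, Lemma 3 now yields
$$EV(x')\le V(x)-cW(x)/d(x)^2.\tag{16}$$

Observe the lineages at the successive depths at which all are simple. This gives a Markov chain. Let $V_i$ be the value of $V$ after $i$ moves, and let $I$ be the first $i$ with $V_i=0$. By move $I$, two of the lineages have merged.

Let $j=2$. By (16), $V_i$ is a supermartingale, so $d$ reaches $\sqrt n$ before $I$ with probability at most $V_0n^{-a/2}$. Again by (16), the expected number of moves made before $I$ from states with $d<\sqrt n$ is at most $CV_0n^{1-a/2}$. Each move has mean duration at most 2. So their total duration exceeds $n$ with probability at most $CV_0n^{-a/2}$. Since $V_0\le C(1+z)^a$, this proves the bound in Proposition 1(ii).

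Let $j=3$. Then $V\le CR^{3a}$ and
$$W/d^2\ge cR^{2a}d^{a-2}\ge cR^{3a-2}.$$
So (16) implies that, for $i<I$,
$$E_iV_{i+1}\le V_i-c_1V_i^{1-1/p},\qquad\text{and hence}\qquad(E_iV_{i+1})^{1/p}\le V_i^{1/p}-c_1/p,$$
for a constant $c_1>0$. By the conditional Minkowski inequality, the process $(V_i^{1/p}+c_1i/p)^p$, stopped at $I$, is a supermartingale. It follows that
$$EI^p\le CV_0\le C(1+z)^{2p}.$$
Finally, $S$ is at most the total duration of the first $I$ moves. Each duration has conditional $p$th moment at most 2, so (7) gives $ES^p\le CEI^p$. $\square$
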